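\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title[Nonradial bifurcation for the Lane-Emden equation]
{A short proof of global nonradial bifurcation for the Lane-Emden equation in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Amadori and Gladiali on the Lane-Emden
equation in an annulus: global continua of solutions, periodic in one angle and
monotone on a half period, branch off the curve of radial solutions with $m$ nodal
zones at a diverging sequence of exponents. The proof consists of one integral
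identity and one homotopy for the ordinary Leray-Schauder degree. It needs no fixed
point index in cones, no Morse index and no classification of spherical harmonics.

{\bf Keywords:} Lane-Emden equation, symmetry breaking, global bifurcation.

{\bf AMS Subject Classifications:} 35J91, 35B32, 47H11
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{x\in\R^N : a<|x|<b\}$, with $0<a<b$ and $N\ge2$. For $p>1$ we consider the
problem
\begin{equation}\label{LE}
\left\{\begin{array}{ll}
-\Delta u=|u|^{p-1}u \qquad & \text{in } A,\\
u=0 & \text{on } \partial A.
\end{array}\right.
\end{equation}
Fix an integer $m\ge1$. For every $p$, subcritical or not, \eqref{LE} has exactly one
radial solution $u_p=u_p^m$ with $m$ nodal zones and $u_p'(a)>0$, see \cite{NN} and
\cite[Theorem 2.1]{AGG}. We are interested in the solutions which branch off the curve
\[
\cS^m:=\{(p,u_p) : p>1\}.
\]

For positive solutions, global bifurcation was obtained by Dancer \cite{D92} in the
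plane and by Gladiali, Grossi, Pacella and Srikanth \cite{GGPS} in any dimension, see
also \cite{G16}. The nodal case is harder, because several radial modes may become
degenerate at the same exponent and their contributions to the degree may cancel. It
was settled by Amadori and Gladiali \cite{AG}.

To state their result, write $x_1+ix_2=\rho e^{i\varphi}$, fix $\gamma\in(0,1)$ and
set, for $n\ge1$,
\begin{align*}
A_n&:=\{x\in A : \rho>0,\ 0<\varphi<\pi/n\},\\
X^n&:=\{u\in C^{1,\gamma}_0(\bar A) : u \text{ is even and $2\pi/n$-periodic in }\varphi\},\\
K^n&:=\{u\in X^n : \partial_\varphi u\le0 \text{ in } A_n\},
\end{align*}
where $\partial_\varphi=x_1\partial_{x_2}-x_2\partial_{x_1}$. Let $\Sigma^m_n$ be the
closure in $(1,+\infty)\times X^n$ of
\[
\{(p,u)\notin\cS^m : u\in K^n \text{ solves \eqref{LE}}\}.
\]

\begin{theorem}\label{main}
For every $m\ge1$ there are an integer $\bar n=\bar n(m)$ and exponents
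$(p_n)_{n\ge\bar n}$, with $p_n\to+\infty$, such that $(p_n,u_{p_n})\in\Sigma^m_n$. All
the other points of $\Sigma^m_n$ near $(p_n,u_{p_n})$ are nonradial solutions. The
connected component $C_n$ of $\Sigma^m_n$ through $(p_n,u_{p_n})$ contains a sequence
$(q_k,u_k)$ with one of the following properties:
\begin{enumerate}[i)]
\item $q_k\to+\infty$;
\item $\|u_k\|_{C^{1,\gamma}}\to+\infty$;
\item $m>1$, $q_k\to1$, and there is a Dirichlet eigenfunction $v$ of the Laplacian in
$A$ such that $u_k/\|u_k\|_\infty\to v$ and $u_k\to Mv$ in $C^{1,\gamma}(\bar A)$, for
some $M\ge0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{AG}, with the normalization in {\it iii)} made explicit.
The normalization is needed, since $M>0$ is possible only if the eigenvalue of $v$
equals $1$. The theorem contains \cite[Theorem 1.1]{AG}, which asserts global nonradial
bifurcation without information on the symmetry. We also recover the sharper statement
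for positive solutions, \cite[Theorem 1.3]{AG}.

\begin{theorem}\label{pos}
If $m=1$ one can take $\bar n=1$. Every $C_n$ is unbounded and consists of positive
solutions, and those outside $\cS^1$ are nonradial.
\end{theorem}

The proof in \cite{AG} takes place inside the cone $K^n$. One shows that the solution
operator preserves $K^n$, and computes the index of $u_p$ relative to $K^n$ by a
theorem of Dancer \cite{D83}, whose hypothesis is checked through an explicit
description of the spherical harmonics. One then adapts the Rabinowitz alternative
\cite{R} to the cone and applies a parity result from \cite{G16}. The later global
results for nodal solutions in the ball \cite{GI,A} also rest on the index in cones.

Here we work in the linear space $X^n$, and replace those steps by an observation on
the first Dirichlet eigenvalue $\mu(p,u)$ of $-\Delta-p|u|^{p-1}$ in the sector $A_n$.
If the term $t\rho^n\cos n\varphi$, $t>0$, is added to the equation, then \emph{no
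solution in $X^n$ satisfies $\mu=0$}. So the ordinary Leray-Schauder degree can be used
on the open set $\{\mu>0\}$. The curve $\cS^m$ crosses the boundary of this set an odd
number of times, and a single homotopy turns this fact into a noncompact continuum in
$\{\mu\ge0\}$. Monotonicity in $\varphi$ is then a consequence of $\mu\ge0$. The kernel
of the linearized operator is never determined, so simultaneous degeneracies play no
role and all dimensions are treated together. Besides textbook material we use only
properties of the radial solutions taken from \cite{NN,AGG}, which are used in
\cite{AG} as well.

The individual devices are known. Deducing angular monotonicity from the sign of a
first eigenvalue is the method of Pacella \cite{P}, used in sectors in \cite{G19,GG}.
Removing solutions by a positive forcing term is classical in the theory of positive
operators \cite{Am}. Adjoining a scalar equation, in order to take the degree in the
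product space, is Ize's idea of a complementing function \cite{I,FMP}, and the isolation
of a compact component is as in \cite{R}. The rescaling as $p\to1$ is that of
\cite{Gro,AGG}. What seems to be new is the use of the set $\{\mu>0\}$ in place of the
cone.

In Section \ref{S2} we recall the facts on radial solutions and construct the
continuum. In Section \ref{S3} we move it into $K^n$ and deduce Theorems \ref{main} and
\ref{pos}.

\section{A global continuum from the radial solutions}\label{S2}

The solution $u_p$ is called degenerate if $-\Delta w=p|u_p|^{p-1}w$ has a nontrivial
solution $w\in H^1_0(A)$, and radially degenerate if it has a radial one. Let
$\nu_1(p)$ be the first eigenvalue of
\begin{equation}\label{SL}
-\phi''-\frac{N-1}{r}\phi'-p|u_p|^{p-1}\phi=\frac{\nu}{r^2}\phi \quad\text{in }(a,b),
\qquad \phi(a)=\phi(b)=0 .
\end{equation}
We quote from \cite[Propositions 1.2, 1.3 and Lemmas 3.1, 3.3]{AGG}.

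\begin{proposition}\label{radial}
No $u_p$ is radially degenerate, and the set $\cD$ of the exponents for which $u_p$ is
degenerate is an increasing diverging sequence. Moreover $\nu_1(p)\to-\infty$ as
$p\to+\infty$. As $p\to1$, $\nu_1(p)$ stays bounded from below, and it tends to $0$ if
$m=1$.
\end{proposition}

The solutions of \eqref{LE} in $X^n$ are the zeros of
\[
F:(1,+\infty)\times X^n\to X^n,\qquad F(p,u):=u-(-\Delta)^{-1}\big(|u|^{p-1}u\big).
\]
The operator $(-\Delta)^{-1}:C(\bar A)\to C^{1,\gamma}_0(\bar A)$ is compact and
commutes with $O(N)$, and $(p,s)\mapsto|s|^{p-1}s$ is of class $C^1$ for $p>1$. Hence
$F$ is well defined and $C^1$, and $u-F(p,u)$ is a compact map on the closure of every
\emph{box}
\[
B=(\alpha,\beta)\times\{u\in X^n : \|u\|_{C^{1,\gamma}}<R\},\qquad 1<\alpha<\beta<+\infty .
\]
In particular the zeros of $F$ in $\bar B$ form a compact set.

The zeros of $u_p$ in $[a,b]$ are simple. So a radial solution close to $u_p$ in $C^1$
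has $m$ nodal zones and positive derivative at $a$, and by uniqueness
\begin{equation}\label{near1}
\text{all radial solutions near a point of $\cS^m$ lie on $\cS^m$.}
\end{equation}
The implicit function theorem in the radial class now shows that $p\mapsto u_p$ is
continuous, and therefore so is $\nu_1$. The same theorem in $X^n$ shows that
\begin{equation}\label{near2}
\text{if $p\notin\cD$, all zeros of $F$ near $(p,u_p)$ lie on $\cS^m$.}
\end{equation}

For any $(p,u)\in(1,+\infty)\times X^n$, let $\mu(p,u)$ be the first eigenvalue of
$-\Delta-p|u|^{p-1}$ in $H^1_0(A_n)$. It is continuous in $(p,u)$, because the potential
varies continuously in $L^\infty$. Since $A_n$ is connected, it is simple and has an
eigenfunction $\psi>0$. We shall also use the homogeneous harmonic polynomials
\[
h:=\rho^n\cos n\varphi,\qquad g:=\rho^n\sin n\varphi,
\]
and the function $\eta:=(-\Delta)^{-1}h\in X^n$. Note that $\partial_\varphi h=-ng$ and
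that $g>0$ in $A_n$. The next lemma is the key to the proof.

\begin{lemma}\label{key}
Let $F(p,u)=t\eta$.
\begin{enumerate}[(a)]
\item If $t>0$, then $\mu(p,u)\ne0$.
\item If $t=0$ and $\mu(p,u)\ge0$, then $u\in K^n$ or $-u\in K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-\Delta u=|u|^{p-1}u+th\in C^1(\bar A)$, so $u\in C^2(\bar A)$ and
$w:=-\partial_\varphi u\in C^1(\bar A)$. The function $w$ vanishes on $\partial A$, where
$\partial_\varphi$ is tangential, and on $\{\rho=0\}$. It also vanishes for $\varphi=0$
and $\varphi=\pi/n$, since $u$ is even about both these angles. Thus $w\in H^1_0(A_n)$.
As $\partial_\varphi$ commutes with $\Delta$,
\[
-\Delta w-p|u|^{p-1}w=tng\qquad\text{weakly in }A_n .
\]
Testing with $\psi$ gives
\[
\mu(p,u)\int_{A_n}w\psi=tn\int_{A_n}g\psi ,
\]
and (a) follows because the last integral is positive. In case (b), either $w\equiv0$,
or $w$ is an eigenfunction with eigenvalue $0\le\mu(p,u)$ and hence a multiple of
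$\psi$. So $w$ does not change sign in $A_n$.
\end{proof}

Next we follow $\mu$ along the radial curve. Set
\[
Z_n:=\{p>1 : \mu(p,u_p)=0\}.
\]

\begin{lemma}\label{odd}
There is $\bar n$, equal to $1$ if $m=1$, such that for $n\ge\bar n$ the set $Z_n$ is a
finite subset of $\cD$ and $\mu(p,u_p)$ changes sign at an odd number of its points.
Moreover $\min Z_n\to+\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi>0$ be a first eigenfunction of \eqref{SL} and $\lambda_n:=n(N-2+n)$. The
function $z:=\phi(|x|)|x|^{-n}g$ is positive in $A_n$ and vanishes on
$\partial A\cup\partial A_n$. Since $g$ is harmonic and homogeneous of degree $n$,
\[
-\Delta z-p|u_p|^{p-1}z=\big(\nu_1(p)+\lambda_n\big)\frac{z}{|x|^2}\qquad\text{in }A .
\]
Testing with $\psi$ in $A_n$, we see that $\mu(p,u_p)$ and $\nu_1(p)+\lambda_n$ have the
same sign and vanish together. When they vanish, $z$ shows that $u_p$ is degenerate. So
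$Z_n=\{\nu_1=-\lambda_n\}\subset\cD$.

Let $\bar n$ be the least $n\ge1$ with $\lambda_n+\liminf_{p\to1}\nu_1(p)>0$. By
Proposition \ref{radial} it exists, it equals $1$ if $m=1$, and for $n\ge\bar n$ the
function $\nu_1+\lambda_n$ is positive near $1$ and negative near $+\infty$. Hence $Z_n$
is finite and the number of sign changes is odd. Finally $\min Z_n\to+\infty$, because
$\nu_1$ is bounded from below on each interval $(1,q]$.
\end{proof}

We look for the continuum in the set
\[
\Gamma:=\{(p,u) : F(p,u)=0,\ \mu(p,u)\ge0\}\setminus\{(p,u_p) : p\notin\cD\}.
\]
By \eqref{near2}, $\Gamma$ is closed in $(1,+\infty)\times X^n$, and so it is locally
compact. It contains the points $(p,u_p)$ with $p\in Z_n$.

\begin{proposition}\label{global}
For every $n\ge\bar n$ there is $p_n\in Z_n$ such that the connected component
$\Gamma_n$ of $\Gamma$ through $(p_n,u_{p_n})$ is not compact.
\end{proposition}

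\begin{proof}
Suppose that these finitely many components are all compact. In a locally compact
Hausdorff space every compact component lies in a compact open set (\v{S}ura-Bura's
theorem). So there is a compact, relatively open set $Q\subset\Gamma$ such that
$P:=\{p : (p,u_p)\in Q\}$ contains $Z_n$. Being a bounded subset of $\cD$, the set $P$
is finite.

\smallskip
\emph{Step 1: a function which separates $Q$ from the rest of $\Gamma$.}
Take $\delta>0$ such that each point of $P$ has distance greater than $2\delta$ from $1$
and from the other points of $\cD$, and put
\[
\ell(p):=\max\{-1,\ 1-\operatorname{dist}(p,P)/\delta\}.
\]
Then $\ell=1$ on $P$ and $\ell=-1$ on $\cD\setminus P$. The zeros of $\ell$ are the
distinct points $p\pm\delta$, $p\in P$. They are not in $\cD$, and near each of them
$\ell$ is affine and nonconstant.

Choose a box $B$ containing $Q$ and all $(p,u_p)$ with
$\operatorname{dist}(p,P)\le2\delta$. Around each point $(q,u_q)$ with $\ell(q)=0$ take a
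closed ball contained in the open set $B\setminus\Gamma$, and call $U$ the union of
these balls. Define
\[
\chi:=1\ \text{ on } Q,\qquad
\chi:=-1\ \text{ on }(\Gamma\setminus Q)\cup\partial B,\qquad
\chi(p,u):=\ell(p)\ \text{ on }\cS^m\cup U .
\]
The three sets are closed and the definitions agree where they overlap. By Tietze's
theorem, $\chi$ extends to a continuous function from $(1,+\infty)\times X^n$ to
$[-1,1]$.

On the closure of the bounded open set $\Omega:=\{(p,u)\in B : \mu(p,u)>0\}$ consider
\[
H_t(p,u):=\big(\chi(p,u)-t,\ F(p,u)-t\eta\big),\qquad 0\le t\le2 .
\]
This is a homotopy of compact perturbations of the identity of $\R\times X^n$.

\smallskip
\emph{Step 2: the degree of $H_0$ is odd.}
A zero of $H_0$ in $\bar\Omega$ satisfies $F=0$ and $\mu\ge0$, and it is not in $\Gamma$,
where $|\chi|=1$. So it has the form $(q,u_q)$ with $\ell(q)=0$. Every such point lies
in $B$ and has $\mu\neq0$, since $q\notin\cD$. Therefore the zeros of $H_0$ in
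$\bar\Omega$ all lie in $\Omega$, and they are exactly the points
\[
(q,u_q)\quad\text{with}\quad q=p\pm\delta,\quad p\in P,\quad \mu(q,u_q)>0 .
\]
A given $p\in P$ contributes one zero if $\mu$ changes sign there along $\cS^m$, and
none or two otherwise. Since $Z_n\subset P$, the number of zeros is odd by Lemma
\ref{odd}. Near each of them $H_0=(\ell,F)$ is $C^1$, and its derivative
\[
(s,v)\mapsto\big(\ell'(q)s,\ \partial_pF(q,u_q)s+\partial_uF(q,u_q)v\big)
\]
is invertible, because $\ell'(q)\ne0$ and $q\notin\cD$. So each zero has index $\pm1$,
and the Leray-Schauder degree $\deg(H_0,\Omega,0)$ is odd.

\smallskip
\emph{Step 3: the degree of $H_0$ is zero.}
We have $\partial\Omega\subset\partial B\cup\{\mu=0\}$. For $t>0$ the first component of
$H_t$ is negative on $\partial B$, and the second does not vanish on $\{\mu=0\}$ by
Lemma \ref{key}(a). Together with Step 2, this shows that no $H_t$ vanishes on
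$\partial\Omega$. But $H_2$ has no zeros at all, because $\chi\le1$. Hence
$\deg(H_0,\Omega,0)=\deg(H_2,\Omega,0)=0$, a contradiction.
\end{proof}

\section{The continuum inside the cones $K^n$}\label{S3}

It remains to rotate part of $\Gamma_n$ into $K^n$ and to see how compactness can fail.
We denote by $\Lambda_1<\Lambda_2$ the first two Dirichlet eigenvalues of $-\Delta$ in
$A$. Testing \eqref{LE} with the positive and negative parts $u^\pm$ of a solution gives
$\Lambda_1\int_A(u^\pm)^2\le\int_A(u^\pm)^{p+1}$. So, for either sign,
\begin{equation}\label{gap}
\|u^\pm\|_\infty^{p-1}\in\{0\}\cup[\Lambda_1,+\infty).
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pos}]
Take $\bar n$ from Lemma \ref{odd} and $p_n$, $\Gamma_n$ from Proposition \ref{global}.
Then $p_n\ge\min Z_n\to+\infty$.

\smallskip
\emph{Step 1: $(p_n,u_{p_n})\in\Sigma^m_n$ and $C_n$ is not compact.}
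Let $\sigma$ be the involution of $X^n$ induced by the rotation
$\varphi\mapsto\varphi+\pi/n$. It preserves solutions. Since
$u(\varphi+\pi/n)=u(\pi/n-\varphi)$, it exchanges $K^n$ and $-K^n$, and it fixes the
elements of $K^n\cap(-K^n)$, which do not depend on $\varphi$. By Lemma \ref{key}(b) the
formula
\[
\Phi(p,u):=\begin{cases}(p,u)&\text{if } u\in K^n,\\
(p,\sigma u)&\text{if } -u\in K^n\end{cases}
\]
defines a continuous map on $\Gamma_n$, which sends $\Gamma_n\setminus\cS^m$ into
$\Sigma^m_n$. The set $\Gamma_n$ is connected and is not a point, so it has no isolated
points, whereas $\Gamma_n\cap\cS^m$ is discrete. Hence $\Gamma_n\setminus\cS^m$ is dense
in $\Gamma_n$. It follows that $\Phi(\Gamma_n)$ is a connected subset of $\Sigma^m_n$
containing $(p_n,u_{p_n})$, so that $\Phi(\Gamma_n)\subset C_n$. Thus the closed
noncompact set $\Gamma_n$ lies in $C_n\cup\{(p,\sigma u):(p,u)\in C_n\}$, and $C_n$ cannot
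be compact.

By \eqref{near2} the set $\Sigma^m_n\cap\cS^m$ is discrete. So, by \eqref{near1}, the other
points of $\Sigma^m_n$ near $(p_n,u_{p_n})$ are nonradial.

\smallskip
\emph{Step 2: the sign of the solutions.}
The quantities in \eqref{gap} are continuous in $(p,u)$ and $C_n$ is connected.
Therefore $u^+\not\equiv0$ throughout $C_n$ and, if $m=1$, $u^-\equiv0$ throughout $C_n$.
In the latter case the solutions are positive by the strong maximum principle, and
those outside $\cS^1$ are nonradial by uniqueness.

\smallskip
\emph{Step 3: the alternative.}
If $C_n$ is unbounded, then {\it i)} or {\it ii)} holds. Suppose that it is bounded.
Being closed and not compact, it lies in no box, so it contains a sequence $(q_k,u_k)$
with $q_k\to1$. The numbers $M_k:=\|u_k\|_\infty$ are positive and bounded, and
$v_k:=u_k/M_k$ satisfies
\[
v_k=M_k^{q_k-1}(-\Delta)^{-1}\big(|v_k|^{q_k-1}v_k\big).
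\]
Along a subsequence $M_k\to M$, $M_k^{q_k-1}\to\Lambda$ and, by compactness of
$(-\Delta)^{-1}$, $v_k\to v$ in $C^{1,\gamma}_0(\bar A)$. Since $|s|^{q_k-1}s\to s$
uniformly on $[-1,1]$, we obtain $-\Delta v=\Lambda v$, with $\|v\|_\infty=1$ and
$u_k\to Mv$. For $m>1$ this is {\it iii)}.

\smallskip
\emph{Step 4: $C_n$ is unbounded if $m=1$.}
Otherwise Step 3 applies and gives $v\ge0$, so that $\Lambda=\Lambda_1$. Fix $k$ with
$q_kM_k^{q_k-1}<\Lambda_2$. By the definition of $\Sigma^1_n$, the point $(q_k,u_k)$ is a
limit of solutions $(p,u)\notin\cS^1$. Those close enough to it satisfy
$p\|u\|_\infty^{p-1}<\Lambda_2$ and, by \eqref{gap}, are positive. Take one of them and
let $\tau\in O(N)$. The function $w:=u-u\circ\tau$ is orthogonal in $L^2(A)$ to the first
eigenfunction of $-\Delta$, which is radial. Hence
\[
\Lambda_2\int_Aw^2\le\int_A|\nabla w|^2=\int_A\big(u^p-(u\circ\tau)^p\big)w
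\le p\|u\|_\infty^{p-1}\int_Aw^2 ,
\]
which forces $w\equiv0$. So $u$ is positive and radial, that is, $(p,u)\in\cS^1$. This
contradiction completes the proof.
\end{proof}

\end{document}
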